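\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}[1]{\llbracket #1\rrbracket}
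\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

\begin{document}
\title[Regularization by regular noise: the sharp range]{Regularization by regular noise:\\ the sharp range for first order convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic equations with a bounded drift that is $\alpha$-H\"older in space and an additive fractional Brownian noise of Hurst index $H\in(1,\infty)\setminus\mathbb Z$. Song, Ling and Wang proved that the Euler--Maruyama scheme has strong rate $n^{-1}$ when $\alpha>1-\frac1{2H}$, which was also the best known condition for strong well-posedness. We prove their error estimate, together with strong existence and path-by-path uniqueness, for all
$\alpha>\max\{\frac12,1-\frac1H\}$.
In every dimension the estimate fails at and below this exponent. For $H>2$ our range is the entire subcritical regime. For autonomous drifts we also identify the limit of the normalized error throughout this range. The improvement comes from averaging over the random velocity of the noise.
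\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a two-sided Brownian motion in $\R^d$. Fractional Brownian motion (fBM) of index $H\in(0,1)$ is given by the formula of \cite{MVN},
\[
B^H_t=\int_{-\infty}^t\big((t-r)^{H-\frac12}-(-r)_+^{H-\frac12}\big)\dd W_r,\qquad t\ge0 .
\]
The recursion $B^H_t=\int_0^tB^{H-1}_r\dd r$ extends the definition to all non-integer $H>1$. Although the paths are then continuously differentiable, they still regularize the equation
\begin{equation}\label{SDE}
X_t=x_0+\int_0^tb_r(X_r)\dd r+B^H_t,\qquad t\in[0,1].
\end{equation}
Gerencs\'er \cite{Ger} proved strong well-posedness for autonomous $b\in\cC^\alpha$ with
\begin{equation}\label{old}
\alpha>1-\frac1{2H},
\end{equation}
the condition familiar from the case $H<1$ \cite{CG}. Galeati and Gerencs\'er \cite{GaGe} added time dependence and path-by-path uniqueness. For drifts bounded in time their condition is again \eqref{old}. It also appears for degenerate Brownian systems \cite{CHM}, which contain the cases $H\in\mathbb N+\frac12$. Scaling only requires $\alpha>1-\frac1H$, and for $H\in\mathbb N+\frac12$ weak well-posedness holds in that range \cite{CM}. For $H\in(\frac12,1)$, however, Hess-Childs and Rowan \cite{HR} showed that pathwise uniqueness can fail below the exponent in \eqref{old}.

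We study the Euler--Maruyama (EM) scheme
\begin{equation}\label{EM}
X^n_t=x^n_0+\int_0^tb_r(X^n_{k_n(r)})\dd r+B^H_t,\qquad k_n(r)=\lfloor nr\rfloor/n .
\end{equation}
For $H<1$ and autonomous drifts, Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtained the strong order $(\frac12+\alpha H)\wedge1$, up to an arbitrarily small loss. For $H>1$, Song, Ling and Wang \cite{SLW} proved the rate $n^{-1}$ for autonomous drifts under \eqref{old}. They also showed that $n(X-X^n)$ has a nontrivial limit. So the rate cannot be improved, and the remaining question is for which $\alpha$ it holds.

We show that for $H>1$ the answer is not \eqref{old}. The estimate of \cite{SLW} holds on the whole class of bounded drifts that are $\alpha$-H\"older in space if and only if
\begin{equation}\label{new}
\alpha>\alpha_H:=\max\Big\{\frac12,\ 1-\frac1H\Big\}.
\end{equation}
We have $\alpha_H<1-\frac1{2H}$ for every $H>1$. To our knowledge, strong well-posedness was not known between these exponents, and we prove it as well. For example, for the system
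\[
\mathrm dX_t=(b_t(X_t)+V_t)\dd t,\qquad \mathrm dV_t=\mathrm dW_t,
\]
which corresponds to $H=\frac32$, the threshold drops from $\frac23$ to $\frac12$. Here it matters that, in contrast to \cite{CHM}, the drift does not depend on $V$.

The mechanism behind \eqref{new} is the gain of half a derivative by velocity averaging, known from kinetic theory \cite{GLPS}. We treat the linearized equation in $q$-variation with $q<2$, as in \cite{GaGe,BLM}. The paper \cite{BLM}, on integrable drifts with $H<\frac12$, also exploits the randomness of the conditional mean of the noise. Uniqueness thresholds for equations in which the H\"older vector field itself is random are studied in \cite{CHR}; our field is deterministic and arbitrary. Further results on the EM scheme with $H<1$ can be found in \cite{GHR,Mor}.

\subsection*{Organization of the paper}
Section~\ref{sec:main} fixes notation and states the results. Section~\ref{sec:tools} prepares the tools, and Section~\ref{sec:rate} proves the error estimate. Section~\ref{sec:opt} shows that neither the rate nor the range can be improved. Two auxiliary proofs are given in Appendix~\ref{app}.

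\section{Preliminaries and main results}\label{sec:main}
\subsection{Preliminaries}
Let $(\cF_t)_{t\ge0}$ be a filtration satisfying the usual conditions. We assume that $W|_{(-\infty,t]}$ is $\cF_t$-measurable and that the increments of $W$ after $t$ are independent of $\cF_t$. We write
\[
B=B^H,\qquad V=\dot B,\qquad m=\lfloor H\rfloor,\qquad \E^t=\E(\cdot\,|\cF_t),\qquad\|\xi\|_{L^p|\cF_t}=(\E^t|\xi|^p)^{1/p}.
\]
A \emph{solution} of \eqref{SDE} is a continuous adapted process satisfying it. It is \emph{strong} if it is adapted to the augmented filtration of $B$. \emph{Path-by-path uniqueness} means that, for almost every $\omega$, only one continuous function satisfies \eqref{SDE} with the path $B(\omega)$. This implies pathwise uniqueness.

For $\alpha\in(0,1]$, let $\cC^\alpha$ be the space of bounded $\alpha$-H\"older functions on $\R^d$, and set $\|b\|_\alpha=\sup_t\|b_t\|_{\cC^\alpha}$. We put $b_t=0$ for $t>1$. For a process $Y$ and $\gamma\in(0,1)$, let
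\[
\|Y\|_{C^\gamma_p}=\sup_{t\in[0,1]}\|Y_t\|_{L^p}+\sup_{0\le s<t\le1}\frac{\|Y_t-Y_s\|_{L^p}}{|t-s|^\gamma}.
\]
The $q$-variation seminorm of a path $g$ on an interval $I$ is denoted by $[g]_{q,I}$, and $\|g\|_{q,I}=\sup_I|g|+[g]_{q,I}$.

Constants $C,c>0$ may depend on $d$, $H$, $\alpha$, an upper bound for $\|b\|_\alpha$, and the exponents under consideration. They do not depend on step sizes, scales, time intervals or initial values.

\subsection{Main results}
\begin{assumption}\label{ass}
$H\in(1,\infty)\setminus\mathbb Z$, $\alpha\in(\alpha_H,1]$, and $b:[0,1]\times\R^d\to\R^d$ is Borel with $\|b\|_\alpha<\infty$.
\end{assumption}

\begin{theorem}\label{thm:rate}
Under Assumption~\ref{ass}, equation \eqref{SDE} has a strong solution $X$, and path-by-path uniqueness holds. For all $p\ge1$ and $0<\gamma<1+(\alpha-1)H$,
\begin{equation}\label{est:main}
\|X-X^n\|_{C_p^\gamma}+\Big\|\sup_{t\in[0,1]}|X_t-X_t^n|\Big\|_{L^p}\le C|x_0-x_0^n|+Cn^{-1},
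\end{equation}
where $C=C(p,d,\alpha,\gamma,H,\|b\|_\alpha)$.
\end{theorem}

For autonomous $b$ satisfying \eqref{old}, this is the main estimate of \cite{SLW}. Their limit theorem extends to the new range as well, with convergence in $L^p$. Below, $S_\delta b$ denotes the mollification of $b$ at scale $\delta$ defined in Section~\ref{sec:LP}.

\begin{theorem}\label{thm:limit}
Let Assumption~\ref{ass} hold, let $b$ be autonomous, and let $x_0^n=x_0$. For some $q\in(1,2)$, the processes $\int_0^\cdot\nabla S_\delta b(X_r)\dd r$ converge in $q$-variation, in every $L^p$, to a process $\cH$ as $\delta=2^{-j}\to0$. Moreover, for every $p\ge1$,
\[
n(X-X^n)\longrightarrow c\quad\text{in }L^p\big(\Omega;C([0,1];\R^d)\big),
\]
where $c$ is the unique solution of finite $q$-variation of the Young equation
\begin{equation}\label{eq:c}
c_t=\int_0^t\mathrm d\cH_r\,c_r+\tfrac12\big(b(X_t)-b(x_0)\big).
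\end{equation}
If $b$ is not constant, then $c$ is not almost surely zero.
\end{theorem}

The next theorem is the converse of Theorem~\ref{thm:rate}.

\begin{theorem}\label{thm:sharp}
Let $H\in(1,\infty)\setminus\mathbb Z$ and $0<\alpha\le\alpha_H$.
\begin{enumerate}
\item[(i)] For every $d\ge1$, however the solutions $X$ are selected, the estimate
\begin{equation}\label{est:weak}
\|X_1-X_1^n\|_{L^2}\le C|x_0-x_0^n|+Cn^{-1}\qquad\text{for all }x_0,\ x_0^n,\ n
\end{equation}
cannot hold with a constant that depends on $b$ only through an upper bound for $\|b\|_\alpha$. If $H>2$ or $d\ge2$, there is a single autonomous $b\in\cC^\alpha$ for which it holds with no $C$.
\item[(ii)] If $H<2$, $d\ge2$ and $\alpha<\frac12$, there is an autonomous $b\in\cC^\alpha$ such that \eqref{SDE} has a unique solution and, with $x_0=x_0^n=0$,
\[
\limsup_{n\to\infty}n^{\theta}\|X_1-X^n_1\|_{L^2}=\infty\qquad\text{for every }\theta>\tfrac12+\alpha .
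\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $d\ge2$, the number $\alpha_H$ is also the threshold for path-by-path uniqueness. For $\alpha<\frac12$, \cite[Corollary 1.10]{HR} provides time-dependent planar drifts that destroy uniqueness for Lipschitz driving paths. For $\alpha<1-\frac1H$, the Peano-type construction in \cite[Section 1.3]{GaGe} applies with the drift $\operatorname{sgn}(x)(|x|\wedge1)^\alpha$, since it only needs $|B_t|=o(t^{1/(1-\alpha)})$. These facts are not used below.

At $\alpha=\alpha_H$ we disprove \eqref{est:main} through its dependence on the initial value. We do not decide uniqueness there, nor the rate when $x_0=x_0^n$. We also leave open whether the range is larger for autonomous drifts when $d=1$ and $H<2$.
\end{remark}

\noindent\textbf{Idea of the analysis.}
\begin{enumerate}
\item (Convergence) Let $f$ be bounded and oscillate at scale $\ell$. Given $\cF_s$, the noise needs time $\tau=\ell^{1/H}$ to spread over a distance $\ell$. Stochastic sewing \cite{Le,Ger} therefore bounds $\int_0^1f(X_r)\dd r$ by $\tau^{1/2}$, and this leads to \eqref{old}.

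When $H>1$, the path typically travels a distance of order $\tau\gg\ell$ during that time, with a random velocity. For most velocities the integral over a window of length $\tau$ has size $(\ell\tau)^{1/2}$ instead of $\tau$. This suggests the bound $\ell^{1/2}+\ell^{1/H}$, where the second term comes from the initial window, in which the velocity is not yet random. The component of $\nabla b$ at scale $\ell$ has size $\ell^{\alpha-1}$, so the contributions are summable under \eqref{new}.

We prove velocity averaging for the flow of a mollified drift (Lemma~\ref{lem:xray}). A bound on the joint law of position and velocity (Lemma~\ref{lem:density}) transfers it to $X$ and $X^n$. The conditional means of the window integrals are bilinear in $f$ and $b$, and we apply the gain to both factors (Proposition~\ref{prop:key}).
\item (Optimality) The limit of the error is found by removing a frequency cut-off, using the same estimates. For $\alpha\le\alpha_H$ we show that Lipschitz dependence on the initial value fails.
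\end{enumerate}

\section{Auxiliary tools}\label{sec:tools}
In Sections~\ref{sec:tools} and~\ref{sec:rate}, Assumption~\ref{ass} is in force. Decreasing $\alpha$ slightly, we may assume $\alpha<1$. We set
\[
\eta=1+(\alpha-1)H>0.
\]
To treat \eqref{SDE} and \eqref{EM} together, let $h\in\{0\}\cup\{1/n:n\ge1\}$. Put $\kappa(r)=h\lfloor r/h\rfloor$ if $h>0$ and $\kappa(r)=r$ if $h=0$. A \emph{grid point} is a fixed point of $\kappa$. An \emph{$h$-solution} is a continuous adapted process $Z$ with deterministic $Z_0$ and
\[
Z_t=Z_0+\int_0^tb_r(Z_{\kappa(r)})\dd r+B_t .
\]
For a field $f$ and a path $x$, we abbreviate $r\mapsto f_r(x_r)$ to $f(x)$, and $r\mapsto f_r(x_{\kappa(r)})$ to $f(x_\kappa)$.

\subsection{Variation norms and martingale inequalities}
Fix $q\in(1,2)$. For a bounded Borel function $F$ of time, define
\[
\osc F_I=\Big[\int_0^\cdot F_r\dd r\Big]_{q,I}.
\]
This is a seminorm in $F$. It is monotone and subadditive in $I$, and it is at most $\int_I|F|$. Young's inequality \cite{FV} gives
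\begin{equation}\label{young}
\osc{gF}_I\le C\|g\|_{q,I}\osc F_I .
\end{equation}
Let $\mathcal D_i$ be the partition of $I$ into $2^i$ equal parts. Up to a null set, every subinterval of $I$ is a disjoint union of dyadic intervals, with at most two from each level. Hence
\begin{equation}\label{chain}
\osc F_I\le2\sum_{i\ge0}\Big(\sum_{J\in\mathcal D_i}\Big|\int_JF\Big|^q\Big)^{1/q}.
\end{equation}

We use three classical inequalities for a discrete filtration $(\cG_k)_{k\ge0}$. Each also holds conditionally on $\cG_0$.
\begin{itemize}
\item[(M1)] Dual Doob inequality \cite{Gar}: if $a_k\ge0$ and $p\ge1$, then $\|\sum_k\E(a_k|\cG_k)\|_{L^p}\le p\|\sum_ka_k\|_{L^p}$.
\item[(M2)] Energy inequality \cite{Gar}: if $a_k\ge0$ is $\cG_k$-measurable and $\E(\sum_{i\ge k}a_i|\cG_k)\le K$ for all $k$, then $\E(\sum_ka_k)^p\le p!\,K^p$ for $p\in\mathbb N$.
\item[(M3)] If $M$ is a martingale with $n$ increments $d_k$ and $p\ge2$, then
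\[
\|[M]_q\|_{L^p}\le C_{p,q}\,n^{2/q-1}\Big\|\Big(\sum_k|d_k|^2\Big)^{1/2}\Big\|_{L^p}.
\]
This is L\'epingle's inequality \cite{Lep} for the variation of order $q/(q-1)>2$, combined with the inequalities of H\"older and Burkholder--Davis--Gundy.
\end{itemize}

\subsection{Frequency decomposition}\label{sec:LP}
Fix a smooth radial function $\chi$ that equals $1$ on $\{|\xi|\le1\}$ and vanishes outside $\{|\xi|\le2\}$. Let $S_\ell$ be the spatial Fourier multiplier with symbol $\chi(\ell\xi)$, and let $\Delta_\ell=S_\ell-S_{2\ell}$. Sums over $\ell$ always run over powers of $2$. The standard estimates are
\begin{equation}\label{LP}
|b-S_\ell b|\le C\ell^\alpha,\qquad|\Delta_\ell b|\le C\ell^\alpha,\qquad|\nabla^jS_\ell b|\le C_j\ell^{\alpha-j}\quad(j\ge1).
\end{equation}
Let $\cT_\ell$ be the set of Borel functions $f:[0,\infty)\times\R^d\to[-1,1]$ that vanish for $r>1$ and such that each $f_r$ has Fourier support in $\{\frac1{4\ell}\le|\xi|\le\frac4\ell\}$. This class is invariant under spatial translations and under multiplication by indicator functions of time. Estimates for $\cT_\ell$ are applied to vector fields componentwise, after normalization.

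Let $\nu$ be the probability measure on $\R^d$ with density proportional to $(1+|y|)^{-d-1}$. For a Borel path $x$ and a bounded Borel weight $w$, put
\[
\cN_I(f,x,w)=\int\osc{w\,f(x+\ell y)}_I\,\nu(\mathrm dy).
\]

\begin{lemma}\label{lem:pert}
Let $f\in\cT_\ell$, and let $e$ be a path with $\|e\|_{q,I}\le K\ell$. Then
\[
\osc{wf(x)}_I\le C\cN_I(f,x,w),\qquad
\osc{w(f(x+e)-f(x))}_I\le CK(1+K)^{d+1}\cN_I(f,x,w).
\]
\end{lemma}
\begin{proof}
Take a Schwartz function $\phi$ with $\hat\phi=1$ on $\{|\xi|\le4\}$. Then
\[
f_r(x_r+e_r)=\int f_r(x_r+\ell y)\,\phi(e_r/\ell-y)\dd y .
\]
Taking $e=0$ gives the first bound. The second follows from \eqref{young} and
\[
\|\phi(e/\ell-y)-\phi(-y)\|_{q,I}\le K\sup_{|z|\le K}|\nabla\phi(z-y)|\le CK(1+K)^{d+1}(1+|y|)^{-d-1}.\qedhere
\]
\end{proof}

The next lemma is a form of non-stationary phase. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:phase}
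\begin{enumerate}
\item[(i)] Let $\beta=S_Lb$, let $s$ be a grid point, and let $uL^{\alpha-1}\le C_0$. Let $g$ be a continuous path, and let $\Xi_t:\R^k\to\R^d$ be a continuous family of linear maps of norm at most $C_0$. Suppose that
\[
\Phi_t(z)=\Xi_tz+g_t+\int_s^t\beta_r(\Phi_{\kappa(r)}(z))\dd r,\qquad t\in[s,s+u].
\]
Then $|\nabla_z^j[\beta_r(\Phi_t(z))]|\le C_jL^{\alpha-j}$ for all $j\ge1$, uniformly in $g$, $r$ and $t$.
\item[(ii)] Let $\Psi$ be a diffeomorphism of $\R^k$, $k\ge d$, and let $a$ be a Schwartz function. Suppose that $|(\nabla\Psi)^{-1}|\le C_0$ and
\[
\|\nabla^j\Psi\|_\infty+\|\nabla^{j-1}a\|_{L^1}\le C_j\varrho^{1-j}\qquad(j\ge1).
\]
Let $|F|\le1$, and suppose that in its last $d$ variables $F$ has Fourier support in $\{\mu/4\le|\xi|\le4\mu\}$. Then $|\int F(\Psi(z))a(z)\dd z|\le C'_N(\mu\varrho)^{-2N}$ for every $N\in\mathbb N$.
\end{enumerate}
\end{lemma}

\subsection{Fractional Brownian motions}
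For $0\le s\le t$, let
\[
\tB^s_t=B_t-\E^sB_t=c_H\int_s^t(t-r)^{H-\frac12}\dd W_r,\qquad c_H>0.
\]
The process $\tB^s$ is independent of $\cF_s$, and it is $m$ times continuously differentiable in $t$. For $i\le m$, the derivative $\partial^i\tB_t^s$ is a nonzero multiple of $\int_s^t(t-r)^{H-i-1/2}\dd W_r$. We have
\begin{equation}\label{fbm}
\Big\|\sup_{[s,s+\delta]}|\tB^s|\Big\|_{L^p}\le C\delta^H,\qquad\|\partial^m\tB^s_t-\partial^m\tB^s_{t'}\|_{L^p}\le C|t-t'|^{H-m}.
\end{equation}
The H\"older norm of $V$ on $[0,1]$ of any order less than $(H-1)\wedge1$ has all moments.

For $z=(z_0,\dots,z_m)\in(\R^d)^{m+1}$, let $D_\delta z=(\delta^{H-i}z_i)_{i=0}^m$. Let $\mathsf k$ be the density of a vector in $(\R^d)^{m+1}$ with independent standard Cauchy coordinates, and define
\[
M_\delta G(z)=\int G(z+D_\delta y)\,\mathsf k(y)\dd y .
\]
Note that $\mathsf k(y+y')\le C_R\mathsf k(y)$ for $|y'|\le R$. Hence, for $G\ge0$,
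\begin{equation}\label{harnack}
M_\delta G(z+D_\delta y')\le C_RM_\delta G(z)\qquad\text{if }|y'|\le R.
\end{equation}
The following lemma iterates the freezing argument of Fournier and Printems \cite{FP}.

\begin{lemma}\label{lem:density}
Let $Z$ be an $h$-solution, let $0\le s_0<s\le1$, and put
\[
\bZ=(Z_s,\partial\tB^{s_0}_s,\dots,\partial^m\tB^{s_0}_s).
\]
Let $\eps,\ell\in(0,1)$ and $\ell\le\tau\le\sigma\le(s-s_0)\wedge\ell^\eps$. Let $G:(\R^d)^{m+1}\to[0,1]$ be an $\cF_{s_0}$-measurable random Borel function. Then for every $N$,
\[
\E^{s_0}M_\tau G(\bZ)\le C\sup_zM_\sigma G(z)+C\ell^N,
\]
where $C$ may depend on $\eps$ and $N$.
\end{lemma}
\begin{proof}
Let $\delta\le\sigma$ and $t=s-\delta$. Define $\bar Z=Z$ on $[0,t]$, and
\[
\bar Z_r=Z_t+\int_t^r(S_{\delta^H}b)_u(\bar Z_{\kappa(u)})\dd u+\E^tB_r-B_t,\qquad r\in[t,s].
\]
This path is $\cF_t$-measurable. By \eqref{LP} and Gr\"onwall's lemma,
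\[
\sup_{[t,s]}|Z-\bar Z|\le C\Big(\delta^H+\sup_{[t,s]}|\tB^t|\Big).
\]
Inserting this bound into the two equations gives
\[
|Z_s-\bar Z_s-\tB^t_s|\le C\delta^\eta\Big(\delta^H+\sup_{[t,s]}|\tB^t|\Big).
\]
Therefore $\bZ=\mathbf m+D_\delta(\mathbf g+\mathbf e)$, where:
\begin{itemize}
\item $\mathbf m$ is $\cF_t$-measurable;
\item $\mathbf g=D_\delta^{-1}(\partial^i\tB^t_s)_{i=0}^m$ is independent of $\cF_t$;
\item only the zeroth component of $\mathbf e$ is nonzero, and $\|\mathbf e\|_{L^p|\cF_t}\le C\delta^\eta$ for every $p$.
\end{itemize}
The law of $\mathbf g$ does not depend on $\delta$. It is a nondegenerate Gaussian, because the functions $r^{H-i-1/2}$ are linearly independent in $L^2(0,1)$.

Let $\delta^{1+\eta/(2H)}\le\delta'\le\delta$. Then $|D_{\delta'}^{-1}D_\delta\mathbf e|\le\delta^{-\eta/2}|\mathbf e|$. This is at most $1$ outside an event of conditional probability $C\delta^{p\eta/2}$, which is at most $C\ell^N$ for large $p$. By \eqref{harnack}, and since the density of $\mathbf g$ is at most $C\mathsf k$,
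\[
\E^tM_{\delta'}G(\bZ)\le CM_\delta M_{\delta'}G(\mathbf m)+C\ell^N\le CM_\delta G(\mathbf m)+C\ell^N.
\]
The last step uses that Cauchy scale parameters add under convolution. With conditional probability at least $\frac12$ we have $|\mathbf g+\mathbf e|\le C$. So \eqref{harnack} also gives $M_\delta G(\mathbf m)\le C\E^tM_\delta G(\bZ)$. Thus
\[
\E^{s_0}M_{\delta'}G(\bZ)\le C\E^{s_0}M_\delta G(\bZ)+C\ell^N .
\]
Apply this along $\delta_0=\sigma$, $\delta_{i+1}=\tau\vee\delta_i^{1+\eta/(2H)}$. Since $\sigma\le\ell^\eps$ and $\tau\ge\ell$, the sequence reaches $\tau$ in a number of steps bounded in terms of $\eps$, $\eta$ and $H$.
\end{proof}

\section{Strong convergence rate}\label{sec:rate}
By \eqref{new}, we can fix
\[
1-\alpha<\rho<\min\Big\{\frac12,\frac1H\Big\},\qquad\gamma=1-\rho H .
\]
As $\rho\downarrow1-\alpha$ we have $\gamma\uparrow\eta$, so it suffices to prove \eqref{est:main} for such $\gamma$. We may also assume $p\ge2$. Let $\eps>0$ be small, and put $q=2/(1+\eps)$. We require in particular that $q(1-\rho)\ge1$.

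We write $x\preceq y$ if $x\le C\ell^{-A\eps}y$, where $A$ depends \emph{only on $d$ and $H$}. The constant $C$ may depend on $\eps$ and $p$.

To a dyadic $\ell\le\frac12$ we attach the following objects:
\begin{itemize}
\item the dyadic number $L\in[\ell^{1-2\eps},2\ell^{1-2\eps})$ and the drift $\beta=S_Lb$;
\item the smallest grid point $\tau\ge L^{1/H}$ and the windows $J_k=[k\tau,(k+1)\tau]$, $k\ge0$.
\end{itemize}
We call $\ell$ \emph{resolved} if $h\le L^{1/H}$. In that case
\begin{equation}\label{scales}
L^{1/H}\le\tau\le2L^{1/H},\qquad\tau L^{\alpha-1}\le2L^{\eta/H}.
\end{equation}
Otherwise $\tau=h>\ell$. The next three results are trivial when $\ell$ is bounded away from $0$. In their proofs we therefore take $\ell$ small. For resolved $\ell$ this makes $\tau L^{\alpha-1}$ small and ensures $\tau\le\ell^\eps$.

Throughout, $\pi$ denotes either $\kappa$ or the identity. We write $\Av_{\cB}$ for the Lebesgue average over a set $\cB$. The first lemma is deterministic.

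\begin{lemma}\label{lem:xray}
Let $\ell$ be resolved, $f\in\cT_\ell$ and $\sigma\in[\tau,1]$. Let $s$ be a grid point and $g$ a continuous path with $g_s=0$. Define $\Phi$ on $[s,s+\tau]$ by
\[
\Phi_t(x,v)=x+(t-s)v+g_t+\int_s^t\beta_r(\Phi_{\kappa(r)}(x,v))\dd r .
\]
Then for every box $\cB=\{|x-x_*|\le\sigma^H,\ |v-v_*|\le\sigma^{H-1}\}$, uniformly in $g$,
\[
\Av_\cB\osc{f(\Phi_\pi)}^2_{[s,s+\tau]}\preceq\tau(h+\ell\sigma^{1-H}).
\]
\end{lemma}
\begin{proof}
For $u\le\tau$, let $K(u)$ be the supremum of $\Av_\cB|\int_s^{s+u}f(\Phi_\pi)|^2$ over all $s$, $g$, $f$, $x_*$ and $v_*$. The function $K$ is nondecreasing, and $K(u)\le u^2$. Put
\[
u_*=\ell^{-\eps}h+\ell^{1-2\eps}\sigma^{1-H}\ge\ell .
\]

\emph{Step 1: restarting.} Let $s'\in[s,s+\tau]$ be a grid point. After time $s'$, the path $\Phi$ solves an equation of the same form, with data $(\Phi_{s'}(x,v),v)$. By Lemma~\ref{lem:phase}(i), $\nabla_x\Phi_{s'}$ is close to the identity and $|\nabla_v\Phi_{s'}|\le C\tau$. So $(x,v)\mapsto(\Phi_{s'},v)$ is a diffeomorphism with Jacobian comparable to $1$. Since $\tau\sigma^{H-1}\le\sigma^H$, it maps the doubled box $2\cB$ into the union of $C$ translates of $\cB$. Hence
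\begin{equation}\label{restart}
\Av_{2\cB}\Big|\int_{s'}^{s'+u'}f(\Phi_\pi)\Big|^2\le CK(u')\qquad\text{whenever }s'+u'\le s+\tau.
\end{equation}

\emph{Step 2: almost orthogonality.} Let $u_*\le u\le\tau$. Since $\ell^\eps u\ge h$, there is a grid point $u'\in[\ell^\eps u,2\ell^\eps u]$. Use the variable $z=(x,uv)$. Let $a(z)$ be a smooth bump function of integral one, supported in $2\cB$, with $a\ge c/|\cB|$ on $\cB$ and
\[
\|\nabla^ja\|_{L^1}\le C_j(u\sigma^{H-1})^{-j}.
\]
For $t,t'\in[s,s+u]$ with $t'-t\ge u'$, consider
\[
\Psi(z)=\Big(\Phi_t,\ \frac u{t'-t}(\Phi_{t'}-\Phi_t)\Big).
\]
This map is the sum of a constant, the linear map $(z_1,z_2)\mapsto(z_1+\frac{t-s}uz_2,z_2)$, and a remainder. By Lemma~\ref{lem:phase}(i), the $j$-th derivatives of the remainder are at most $C_j\tau L^{\alpha-j}$ for $j\ge1$. So $\Psi$ is a diffeomorphism. Lemma~\ref{lem:phase}(ii) applies with
\[
F(y',y'')=f_r(y')f_{r'}\Big(y'+\frac{t'-t}uy''\Big),\qquad\mu=\frac{t'-t}{u\ell},\qquad\varrho=L\wedge u\sigma^{H-1}.
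\]
Our choices give $\mu\varrho\ge\ell^{-\eps}$. Taking $N$ large, we obtain for all $r,r'$
\begin{equation}\label{orth}
\Big|\int f_r(\Phi_t)f_{r'}(\Phi_{t'})\,a\dd z\Big|\le C\ell .
\end{equation}

\emph{Step 3: induction on scales.} Cut $[s,s+u]$ into consecutive intervals of length $u'$, the last one possibly shorter. Expand $\int|\int_s^{s+u}f(\Phi_\pi)|^2a\dd z$ accordingly. For equal or adjacent intervals, use \eqref{restart} and the Cauchy--Schwarz inequality. For all other pairs, use \eqref{orth} with $t=\pi(r)$ and $t'=\pi(r')$. This gives
\[
\frac{K(u)}u\le C\frac{K(u')}{u'}+C\ell .
\]
After at most $2/\eps+1$ iterations the length is below $u_*$, where $K(u)/u\le u_*$. Hence $K(u)\le Cu_*u$ for all $u\le\tau$. It follows that for every interval $J\subset[s,s+\tau]$,
\[
\Av_\cB\Big|\int_Jf(\Phi_\pi)\Big|^2\le Cu_*|J|.
\]
Indeed, this is trivial if $|J|\le h$. Otherwise we apply \eqref{restart} to $f\mathbf 1_J$ with $s'=\kappa(\inf J)$.

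Finally we use \eqref{chain}. The term of level $i$ has mean square norm at most $C2^{i\eps/2}(\tau u_*)^{1/2}$, and it is also at most $\tau2^{-i(1-\eps)/2}$. We use the first bound when $2^i\le1/\ell$ and the second otherwise. The sum is at most $C\ell^{-\eps/2}(\tau u_*)^{1/2}$.
\end{proof}

From now on $Z$ is an $h$-solution, $I=[S,T]\subset[0,1]$, and
\[
\Gamma=(\ell\vee h)^\rho|I|^\gamma .
\]

\begin{lemma}\label{lem:square}
If $f\in\cT_\ell$ vanishes for times outside $I$, then
\[
\Big\|\Big(\sum_k\osc{f(Z_\pi)}_{J_k}^2\Big)^{1/2}\Big\|_{L^p|\cF_S}\preceq\Gamma .
\]
\end{lemma}
\begin{proof}
Put $\xi_k=\osc{f(Z_\pi)}_{J_k}\le|J_k\cap I|$. If $\ell$ is not resolved, then
\[
\sum_k\xi_k^2\le(h\wedge|I|)|I|\le h^{2\rho}|I|^{2-2\rho}\le\Gamma^2.
\]
If $\ell$ is resolved and $|I|\le\tau$, then $\sum_k\xi_k^2\le|I|^2\le\tau^{2\rho H}|I|^{2\gamma}\preceq\Gamma^2$. So let $\ell$ be resolved and $|I|>\tau$. We claim that
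\begin{equation}\label{local}
\E^{j\tau}\xi_k^2\preceq\tau h+\tau^2(k-j)^{1-H}\qquad\text{for }j<k,\ k\tau<1 .
\end{equation}

Put $s_0=j\tau$, $s=k\tau$ and $\sigma=(s-s_0)\wedge\ell^\eps$. For $z\in(\R^d)^{m+1}$, define on $J_k$
\[
\Phi_t(z)=\sum_{i=0}^m\frac{(t-s)^i}{i!}z_i+\E^{s_0}(B_t-B_s)+\int_s^t\beta_r(\Phi_{\kappa(r)}(z))\dd r,
\]
and set
\[
G(z)=\tau^{-2}\int\osc{f(\Phi_\pi(z)+\ell y)}^2_{J_k}\,\nu(\mathrm dy)\in[0,1].
\]
The function $G$ is $\cF_{s_0}$-measurable. For fixed $z_2,\dots,z_m$, Lemma~\ref{lem:xray} bounds its averages over boxes in $(z_0,z_1)$. The Cauchy density is at most a constant times its convolution with the uniform law on a unit box. Using also $\sigma\ge\ell^\eps(k-j)\tau$ and $\ell\le\tau^H$, we get
\begin{equation}\label{MG}
\sup_zM_\sigma G(z)\preceq\frac{h+\ell\sigma^{1-H}}\tau\preceq\frac h\tau+(k-j)^{1-H}.
\end{equation}

Let $\bZ$ be as in Lemma~\ref{lem:density}. Let $\mathcal R$ be the total variation on $J_k$ of the difference between $\tB^{s_0}$ and its Taylor polynomial of degree $m$ at $s$. By \eqref{fbm}, $\|\mathcal R\|_{L^{p'}|\cF_{s_0}}\le C\tau^H$ for every $p'$. So $\mathcal R\le\ell^{-\eps}\tau^H$ outside an event of conditional probability at most $C\ell^N$.

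For $|y|\le1$, put $e=Z-\Phi(\bZ+D_\tau y)$. Subtracting the two equations and using \eqref{LP},
\[
\sup_{J_k}|e|+\int_{J_k}|\dot e|\le C(\tau^H+\mathcal R+\tau L^\alpha)+C\tau L^{\alpha-1}\sup_{J_k}|e| .
\]
The last term can be absorbed. When $\mathcal R\le\ell^{-\eps}\tau^H$, we thus have $\|e_\pi\|_{q,J_k}\le C\ell^{1-3\eps}$ by \eqref{scales}. Lemma~\ref{lem:pert} and Jensen's inequality then give $\xi_k^2\preceq\tau^2G(\bZ+D_\tau y)$. Averaging over $|y|\le1$ yields $\xi_k^2\preceq\tau^2M_\tau G(\bZ)$ on the same event. Now Lemma~\ref{lem:density} and \eqref{MG} prove \eqref{local}. The errors $\tau^2\ell^N$ are absorbed for $N\ge H$, because $k-j\le1/\ell$.

At most $3|I|/\tau$ of the $\xi_k$ are nonzero. For $n\ge1$ we have $\sum_{i\le n}i^{1-H}\le Cn^{2\gamma}$: for $H<2$ this uses $\rho<\frac12$, and for $H>2$ the series converges. Since $h\le\tau<|I|$, we conclude from \eqref{local} that for every $k$,
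\[
\E^{(k+1)\tau}\sum_{i\ge k}\xi_i^2\preceq h|I|+\tau^2(|I|/\tau)^{2\gamma}\preceq\Gamma^2.
\]
Apply (M2) with $\cG_k=\cF_{(k+1)\tau}$, starting from the first $k$ with $(k+1)\tau>S$.
\end{proof}

We can now prove the central estimate. As in \cite{Ger}, each window integral is conditioned on a time one window before it starts.

\begin{proposition}\label{prop:key}
Let $f\in\cT_\ell$. Then
\begin{equation}\label{key1}
\big\|\osc{f(Z_\kappa)}_I\big\|_{L^p|\cF_S}\preceq\Gamma+\ell^{\alpha-1}\Gamma^2 .
\end{equation}
If $\ell\ge h$, then for every component $V^i$ of $V$,
\begin{equation}\label{key2}
\big\|\osc{f(Z)}_I\big\|_{L^p|\cF_S}+\big\|\osc{V^if(Z)}_I\big\|_{L^p}\preceq\ell^\rho|I|^\gamma .
\end{equation}
\end{proposition}
\begin{proof}
Let $(\pi,w)$ be one of $(\kappa,1)$, $(\id,1)$ and $(\id,V^i)$. In the last two cases $\ell\ge h$, so $\ell$ is resolved and $\ell^{\alpha-1}\Gamma\le\ell^{\alpha+\rho-1}\le1$. Write $\|\cdot\|_p$ for $\|\cdot\|_{L^p|\cF_S}$ if $w=1$, and for $\|\cdot\|_{L^p}$ if $w=V^i$. It suffices to show that
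\[
\big\|\osc{wf(Z_\pi)}_I\big\|_p\preceq\Gamma+\ell^{\alpha-1}\Gamma^2.
\]
We may assume that $f$ vanishes for times outside $I$. All sums below run over the windows with $|J_k\cap I|>0$.

\emph{Step 1: the square function.} Put $\cN_k=\cN_{J_k}(f,Z_\pi,w)$ and $\Sigma=(\sum_k\cN_k^2)^{1/2}$. We claim that
\begin{equation}\label{Sigma}
\|\Sigma\|_p\preceq\Gamma\qquad\text{for every }p.
\end{equation}
For $w=1$ this follows from Lemma~\ref{lem:square} and Minkowski's inequality. For $w=V^i$, let $\vartheta=\frac12((H-1)\wedge1)$. Freezing $w$ at the left end of $J_k$ gives
\[
\cN_k\le\|w\|_{\cC^\vartheta[0,1]}\big(\cN_{J_k}(f,Z,1)+\tau^\vartheta|J_k\cap I|\big).
\]
Since $2\rho H\le1+2\vartheta$, we have
\[
\sum_k\tau^{2\vartheta}|J_k\cap I|^2\le\tau^{2\vartheta}(\tau\wedge|I|)|I|\le\tau^{2\rho H}|I|^{2\gamma}\preceq\Gamma^2,
\]
as one sees by treating $2\rho H\le1$ and $2\rho H>1$ separately. H\"older's inequality now gives \eqref{Sigma}.

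\emph{Step 2: the martingale part.} Let $a_k=\int_{J_k}wf(Z_\pi)$. By Lemma~\ref{lem:pert}, $|a_k|\le\osc{wf(Z_\pi)}_{J_k}\le C\cN_k$. The quantity $\osc{wf(Z_\pi)}_I$ is at most the $q$-variation of the partial sums of the $a_k$, plus $C(\sum_k\cN_k^q)^{1/q}$. There are at most $2/\ell$ windows, so the latter term is $\preceq\Sigma$.

At most two windows have $(k-1)\tau<S$. They contribute at most $C\Sigma$, and we discard them. For the other windows put $\bar a_k=\E^{(k-1)\tau}a_k$. Along even $k$, and along odd $k$, the variables $a_k-\bar a_k$ are martingale differences. By (M3), and by (M1) applied to $|a_k|^2$, the $q$-variation of their partial sums has norm $\preceq\|\Sigma\|_p$. It remains to prove
\begin{equation}\label{drift}
\Big\|\sum_k|\bar a_k|\Big\|_p\preceq\Gamma+\ell^{\alpha-1}\Gamma^2 .
\end{equation}

If $\ell$ is not resolved, then $(\pi,w)=(\kappa,1)$ and $\tau=h$. Given $\cF_{(k-1)h}$, the variable $Z_{kh}$ is Gaussian with covariance $ch^{2H}\mathrm{Id}$, and $h^H>L$. Lemma~\ref{lem:phase}(ii) gives $|\bar a_k|\le C\ell|J_k\cap I|$, and \eqref{drift} follows. From now on $\ell$ is resolved.

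\emph{Step 3: the mollified equation.} Fix $k$ and put $s=(k-1)\tau$. On $J_{k-1}\cup J_k$, let
\[
\bar Z_t=Z_s+\int_s^t\beta_r(\bar Z_{\kappa(r)})\dd r+B_t-B_s .
\]
Let $\zeta=\tau^{-1/2}(W_{s+\tau}-W_s)$, and write $B_t=B_t'+\psi_t\zeta$ with
\[
\psi_t=c_H\tau^{-1/2}\int_s^{t\wedge(s+\tau)}(t-r)^{H-\frac12}\dd r .
\]
The standard Gaussian vector $\zeta$ is independent of $\cF_s\vee\sigma(B')$. On $J_{k-1}\cup J_k$ we have $0\le\psi\le C\tau^H$ and $|\dot\psi|\le C$. On $J_k$ we have $\psi\ge c\tau^H$.

Condition on $\cF_s\vee\sigma(B')$ and use the variable $z=\tau^H\zeta$. For $t\in J_k$, Lemma~\ref{lem:phase}(i) shows that $z\mapsto\bar Z_t$ is the sum of a constant, the map $z\mapsto\tau^{-H}\psi_tz$, and a remainder whose $j$-th derivatives are at most $C_j\tau L^{\alpha-j}$. Moreover, $w_r$ is an affine function of $\zeta$ with bounded slope. We apply Lemma~\ref{lem:phase}(ii) with $\varrho=L$ and $\mu=1/\ell$, taking for $a$ a normalized multiple of $w_r$ times the density of $z$. Since $L/\ell\ge\ell^{-2\eps}$, we get
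\begin{equation}\label{smooth}
\big|\E^s[w_rf_r(\bar Z_{\pi(r)})]\big|\le C\ell\,(1+\E^s|w_r|),\qquad r\in J_k .
\end{equation}

\emph{Step 4: comparison.} Put $e=Z-\bar Z$ and $\cE_k=\osc{(b-\beta)(Z_\kappa)}_{I_k}$, where $I_k=(J_{k-1}\cup J_k)\cap I$. From the two equations,
\[
\|e\|_{q,I_k}\le2\cE_k+C\tau L^{\alpha-1}\|e\|_{q,I_k}.
\]
Hence $\|e\|_{q,I_k}\le C\cE_k\le C\tau L^\alpha\le CL$. Apply Lemma~\ref{lem:pert} on $J_k\cap I$ with base path $Z_\pi$ and perturbation $-e_\pi$. It gives
\[
\Big|\int_{J_k}w\big(f(Z_\pi)-f(\bar Z_\pi)\big)\Big|\preceq\ell^{-1}\cE_k\cN_k .
\]
Combine this with \eqref{smooth}, (M1) and the Cauchy--Schwarz inequality. With $\cE=(\sum_k\cE_k^2)^{1/2}$, we obtain
\begin{equation}\label{bilinear}
\Big\|\sum_k|\bar a_k|\Big\|_p\preceq\ell|I|+\ell^{-1}\|\cE\|_{2p}\|\Sigma\|_{2p}.
\end{equation}

To bound $\cE$, write $b-\beta=\sum_{\ell'<L}\Delta_{\ell'}b$. Let $\tau'$ and $J'_i$ be the window length and the windows attached to $\ell'$. Then $\tau/\tau'\le2L/\ell'$ and $\tau'/\tau\preceq1$. Each $J_k$ is covered by at most $\tau/\tau'+2$ windows $J_i'$, and each $J'_i$ is needed for at most $\tau'/\tau+2$ values of $k$. So for every $F$,
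\[
\sum_k\osc F^2_{J_{k-1}\cup J_k}\preceq\frac L{\ell'}\sum_i\osc F^2_{J'_i}.
\]
Lemma~\ref{lem:square}, applied at each scale $\ell'$, now yields
\[
\|\cE\|_{2p}\preceq\sum_{\ell'<L}(\ell')^{\alpha-A\eps}\Big(\frac L{\ell'}\Big)^{1/2}(L\vee h)^\rho|I|^\gamma\preceq\ell^\alpha\Gamma,
\]
provided that $A\eps<\alpha-\frac12$. Together with \eqref{Sigma} and \eqref{bilinear}, this proves \eqref{drift}.
\end{proof}

Let $A$ be the exponent that comes out of Proposition~\ref{prop:key}. We now fix $\eps$, and with it $q$, so small that in addition
\[
\varsigma:=\alpha+\rho-1-A\eps>0 .
\]
Since $\rho<\alpha$, we also have $2\alpha-1-A\eps>\varsigma$. The right side of \eqref{key2} can be replaced by
\begin{equation}\label{key3}
C\ell^{1-\alpha+\varsigma}|I|^\gamma .
\end{equation}

We turn to the discretization error. For a vector field $g$, put
\[
Q_t(g)=\int_0^t\big(g_r(Z_r)-g_r(Z_{\kappa(r)})\big)\dd r.
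\]
The variable $\Lambda=1+\|b\|_\infty+\sup_{[0,1]}|V|$ has all moments, and it bounds $|\dot Z|$ on $[0,1]$.

\begin{lemma}\label{lem:cons}
For dyadic $\ell_*\in[h,1]$ and dyadic $\ell\in[h,\frac12]$,
\begin{align}
\big\|\osc{(b-S_{\ell_*}b)(Z_\kappa)}_I\big\|_{L^p}&\le C\ell_*^{1+\varsigma}|I|^\gamma,\label{high}\\
\big\|[Q(\Delta_\ell b)]_{q,I}\big\|_{L^p}&\le Ch\ell^{\varsigma}|I|^\gamma.\label{quad}
\end{align}
Moreover, $[Q(S_1b)]_{q,I}\le Ch\Lambda|I|$.
\end{lemma}
\begin{proof}
By \eqref{key1}, the left side of \eqref{high} is at most
\[
C|I|^\gamma\sum_{\ell<\ell_*}\ell^{-A\eps}\big(\ell^\alpha\ell_*^\rho+\ell^{2\alpha-1}\ell_*^{2\rho}\big)\le C\ell_*^{1+\varsigma}|I|^\gamma .
\]
The bound for $Q(S_1b)$ holds because $S_1b$ is Lipschitz.

For \eqref{quad} we may assume $h>0$. Let $g=\Delta_\ell b$ and $\bar g_u=h^{-1}\int_u^{\kappa(u)+h}g_r\dd r$. The chain rule and Fubini's theorem give
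\begin{equation}\label{Qformula}
Q_t(g)=h\int_0^t\nabla\bar g_u(Z_u)\dot Z_u\dd u-U_t,\qquad U_t=\int_t^{\kappa(t)+h}\big(g_r(Z_t)-g_r(Z_{\kappa(t)})\big)\dd r .
\end{equation}
The path $U$ is continuous and vanishes on the grid. Since $\|g\|_{1-\rho}\le C\ell^{\alpha+\rho-1}\le C\ell^\varsigma$, we have
\[
|U_t-U_{t'}|\le Ch\ell^\varsigma\Lambda|t-t'|^{1-\rho},
\]
first within each grid cell and then for all $t,t'$. As $q(1-\rho)\ge1$ and $1-\rho\ge\gamma$, the term $U$ satisfies \eqref{quad}.

For the integral in \eqref{Qformula}, we decompose
\[
\nabla\bar g(Z)\dot Z=\nabla\bar g(Z)V+(\nabla\bar g\,S_{8\ell}b)(Z)+\nabla\bar g(Z)\big(b(Z_\kappa)-S_{8\ell}b(Z)\big).
\]
The entries of $\nabla\bar g$ and of $\nabla\bar g\,S_{8\ell}b$ belong to $C\ell^{\alpha-1}\cT_\ell$. By \eqref{key2} and \eqref{key3}, the first two terms contribute at most $C\ell^\varsigma|I|^\gamma$. The third is bounded pointwise by $C\ell^{\alpha-1}(\ell^\alpha+h^\alpha\Lambda)\le C\ell^{\varsigma}\Lambda$.
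\end{proof}

The last ingredient is a stability estimate. Its proof separates the scales above and below the distance between two solutions, in the spirit of \cite{CDL}, and uses a greedy partition as in \cite{CLL}.

\begin{proposition}\label{prop:stab}
Let $Z$ be an $h$-solution with drift $b$, and let $\tilde Z$ be an $\tilde h$-solution with drift $\tilde b$. Suppose that $\|b\|_\alpha$ and $\|\tilde b\|_\alpha$ obey the same bound, and that $b_r=\tilde b_r$ for $r\in[s,1]$. Let $\ell_*\in[h\vee\tilde h,1]$ be dyadic, and put $Y=Z-\tilde Z$. Then there is a random variable $\Theta$ with $\|\Theta\|_{L^p}\le C_p$ for every $p$ such that
\begin{equation}\label{stab}
\|Y\|_{q,[s,1]}\le\Theta\,(|Y_s|+\ell_*).
\end{equation}
If $s=0$, then also $\|Y\|_{C^\gamma_p}\le C(|Y_0|+\ell_*)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cons} applied to $Z$ and $\tilde Z$, for $t\in[s,1]$ and $I\subset[s,1]$ we have
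\begin{equation}\label{Yeq}
Y_t=Y_s+\int_s^t\big(S_{\ell_*}b(Z)-S_{\ell_*}b(\tilde Z)\big)+R_t,\qquad\big\|[R]_{q,I}\big\|_{L^p}\le C\ell_*|I|^\gamma .
\end{equation}
For $\ell\ge\ell_*$, put
\[
\omega_\ell(I)=\ell^{-1}\big(\cN_I(\Delta_\ell b,Z,1)+\cN_I(\Delta_\ell b,\tilde Z,1)\big).
\]
By \eqref{key2} and \eqref{key3}, $\|\omega_\ell(I)\|_{L^p|\cF_S}\le C\ell^\varsigma|I|^\gamma$. We claim that
\begin{equation}\label{block}
\osc{\Delta_\ell b(Z)-\Delta_\ell b(\tilde Z)}_I\le C\omega_\ell(I)\|Y\|_{q,I}.
\end{equation}
If $\|Y\|_{q,I}\le\ell$, this is the second bound of Lemma~\ref{lem:pert}. Otherwise, the first bound of that lemma, applied to each term separately, gives $C\ell\omega_\ell(I)\le C\omega_\ell(I)\|Y\|_{q,I}$.

Let $\omega(I)=C(|I|+\sum_{\ell_*\le\ell<1}\omega_\ell(I))$, with $C$ large. Summing \eqref{block}, we get
\begin{equation}\label{gron}
[Y]_{q,I}\le\omega(I)\|Y\|_{q,I}+[R]_{q,I},\qquad\|\omega(I)\|_{L^p|\cF_S}\le C|I|^\gamma .
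\end{equation}
The function $\omega$ is monotone and subadditive, and $\omega(I)\le C_{\ell_*}|I|$. It is therefore continuous in the endpoints of $I$. Define stopping times by $\sigma_0=s$ and
\[
\sigma_{i+1}=1\wedge\inf\{t>\sigma_i:\omega([\sigma_i,t])\ge\tfrac14\},
\]
and let $\mathfrak n$ be the first $i$ with $\sigma_i=1$. On $I=[\sigma_i,\sigma_{i+1}]$, \eqref{gron} gives $\|Y\|_{q,I}\le2|Y_{\sigma_i}|+4[R]_{q,I}$. Iterating,
\[
\|Y\|_{q,[s,1]}\le C2^{\mathfrak n}\big(|Y_s|+[R]_{q,[s,1]}\big).
\]

The conditional bound in \eqref{gron} extends to intervals that start at a stopping time. To see this, approximate the stopping time from above by finitely valued ones and use continuity. Markov's inequality then gives, for $\delta,\mu>0$,
\[
\E\big(e^{-\mu(\sigma_{i+1}-\sigma_i)}\mathbf 1_{\{\sigma_{i+1}<1\}}\big|\cF_{\sigma_i}\big)\le C\delta^\gamma+e^{-\mu\delta}=:\theta .
\]
Hence $\PP(\mathfrak n>i)\le e^\mu\theta^i$. Choosing first $\delta$ small and then $\mu$ large makes $\theta$ as small as we wish. So $2^{\mathfrak n}$ has all moments, uniformly in $\ell_*$.

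This proves \eqref{stab} with $\Theta=C2^{\mathfrak n}(1+\ell_*^{-1}[R]_{q,[s,1]})$. The bound in $C_p^\gamma$ follows by inserting \eqref{stab} into \eqref{gron} and using \eqref{Yeq} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Apply Proposition~\ref{prop:stab} with $s=0$ and $\tilde b=b$ to the schemes $X^n$ and $X^{n'}$, $n'\ge n$, both started at $x_0$. Take $\ell_*\in[\frac1n,\frac2n)$. We find that $(X^n)$ is a Cauchy sequence in $L^p(\Omega;C([0,1];\R^d))$. Each $X^n$ is adapted to the filtration of $B$, and $b$ is continuous in space. So the limit is a strong solution $X$.

Applying the proposition to $X$ and to the scheme started at $x_0^n$ gives \eqref{est:main}. Applying it to two solutions and letting $\ell_*\to0$ gives pathwise uniqueness. Path-by-path uniqueness is deduced from \eqref{stab} in Appendix~\ref{app}.
\end{proof}

\section{Optimality}\label{sec:optimal}\label{sec:opt}
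We first show that the rate is exact. The form of the limit is the one found in \cite{SLW}; see also \cite{DGL} for multiplicative Brownian noise.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We keep the parameters of Section~\ref{sec:rate}, and all variation norms are taken over $[0,1]$. Put $\cH^\delta=\int_0^\cdot\nabla S_\delta b(X)$. By \eqref{key2} and \eqref{key3} with $h=0$, the limit $\cH$ exists, and
\[
\big\|[\cH-\cH^\delta]_q\big\|_{L^p}\le C\delta^\varsigma.
\]
The path $b(X)$ is $\alpha$-H\"older, so it has finite $q$-variation. By the theory of linear Young equations \cite{FV}, for every continuous $g$ of finite $q$-variation the equation $y=\int\mathrm d\cH\,y+g$ has a unique solution, and $\|y\|_q\le C(\cH)\|g\|_q$ with $C(\cH)<\infty$ almost surely. In particular, $c$ is well defined.

Let $c^n=n(X-X^n)$. By Proposition~\ref{prop:stab}, $\|c^n\|_q$ is bounded in every $L^p$. It therefore suffices to prove that
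\[
r^n:=c^n-\int_0^\cdot\mathrm d\cH\,c^n-\tfrac12\big(b(X)-b(x_0)\big)
\]
satisfies $\|r^n\|_q\to0$ in probability.

Fix a dyadic $\delta\le1$ and put $g=S_\delta b$. Let $n$ be large and take $\ell_*\in[\frac1n,\frac2n)$. Write $O(\delta^\varsigma)$ for a path whose norm $\|\cdot\|_q$ is at most $C\delta^\varsigma$ in $L^p$, uniformly in $n$. We use \eqref{high} for the scales below $\ell_*$, and \eqref{quad} and \eqref{block} for the scales in $[\ell_*,\delta)$. With $Q$ formed from $Z=X^n$, this gives
\[
c^n=n\int_0^\cdot\big(g(X)-g(X^n)\big)+nQ(g)+O(\delta^\varsigma).
\]
By Taylor's formula, the first term differs from $\int\mathrm d\cH^\delta c^n$ by a path of total variation at most $C_\delta n^{-1}\sup|c^n|^2$. By Young's inequality, $\int\mathrm d(\cH^\delta-\cH)\,c^n=O(\delta^\varsigma)$.

For the second term, formula \eqref{Qformula} reads
\[
nQ_t(g)=\int_0^t\big(1-nu+\lfloor nu\rfloor\big)\nabla g(X^n_u)\dot X_u^n\dd u-nU_t,\qquad|nU_t|\le C_\delta\Lambda/n .
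\]
We have $X^n\to X$ and $\dot X^n\to\dot X$ uniformly, in probability, and the periodic weight tends weakly to $\frac12$. So $nQ(g)\to\frac12(g(X)-g(x_0))$ uniformly, in probability. These paths have Lipschitz constant at most $C_\delta\Lambda$, so by interpolation they also converge in $q$-variation.

Finally, $g(X)-b(X)=O(\delta^\varsigma)$, because $\|g-b\|_{1-\rho}\le C\delta^\varsigma$. Letting $n\to\infty$ and then $\delta\to0$ proves the claim about $r^n$.

If $c=0$ almost surely, then \eqref{eq:c} gives $b(X_t)=b(x_0)$ for all $t$. Then $X_1=x_0+b(x_0)+B_1$ has full support, and so $b$ is constant.
\end{proof}

We now show that the range of $\alpha$ is exact.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (i), it suffices to treat $\alpha=\alpha_H$. Let $X^x$ be the selected solution started at $x$. Suppose that \eqref{est:weak} holds. Comparing $X^x$ and $X^y$ with the scheme started at $y$, and letting $n\to\infty$, we obtain
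\begin{equation}\label{lip}
\|X_1^x-X_1^y\|_{L^2}\le C|x-y|.
\end{equation}
We contradict \eqref{lip} in each case. Unused coordinates are given zero drift.

\emph{Case 1: $H>2$ and $\alpha=1-\frac1H$.} Let $d=1$ and $b(x)=\operatorname{sgn}(x)(|x|\wedge1)^\alpha$. For $x>0$, put $Y=X^x-X^0$. Since $b$ is nondecreasing, so is $Y$. Let $M_t=\sup_{[0,t]}(|X^x|\vee|X^0|)$ and $u_t=1+t^{-H}\sup_{[0,t]}|B|$. The equation gives $M_t\le x+tM_t^\alpha+\sup_{[0,t]}|B|$, and hence $M_t\le C(x+t^Hu_t)$. As long as $M_t\le1$, we have $\dot Y_t\ge\alpha M_t^{-1/H}Y_t$. So there is a random $t_0>0$ such that
\[
\liminf_{x\downarrow0}\log\frac{Y_1}x\ge c\int_0^{t_0}u_t^{-1/H}\,\frac{\mathrm dt}t .
\]
By self-similarity, $\E u_t\le C$. Fatou's lemma then shows that, almost surely,
\[
\liminf_{\delta\downarrow0}\frac1{\log(1/\delta)}\int_\delta^1u_t\,\frac{\mathrm dt}t<\infty .
\]
By Jensen's inequality for the convex function $u^{-1/H}$, the integral $\int_0^{t_0}u_t^{-1/H}\,\mathrm dt/t$ is almost surely infinite. So $Y_1/x\to\infty$ almost surely, which contradicts \eqref{lip}.

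\emph{Case 2: $H<2$, $d\ge2$ and $\alpha=\frac12$.} Take $b(x)=(0,g(x_1),0,\dots,0)$. The solution is then explicit and unique. Let $B^{(1)}$ be the first coordinate of $B$. For $0\le r<r'\le1$,
\[
c(r'-r)^2(r')^{2H-2}\le\E|B^{(1)}_{r'}-B^{(1)}_r|^2\le C(r'-r)^2.
\]
The upper bound follows from $\dot B=V$. For the lower bound, keep only the part of the Wiener integral over $u\in[0,r'/2]$. There the kernel satisfies
\[
(r'-u)^{H-\frac12}-(r-u)_+^{H-\frac12}\ge c(r'-r)(r')^{H-\frac32}.
\]
Put $\hat\mu(\xi)=\int_0^1\exp(\mathrm i\xi B^{(1)}_r)\dd r$. Since $\int_0^1r^{1-H}\dd r<\infty$, we obtain
\begin{equation}\label{muhat}
\frac c\xi\le\E|\hat\mu(\xi)|^2=\int_0^1\!\!\int_0^1e^{-\frac12\xi^2\E|B^{(1)}_{r'}-B^{(1)}_r|^2}\dd r\dd r'\le\frac C\xi\qquad(\xi\ge1).
\end{equation}
Choose $g(x)=\sum_{j\ge0}2^{-j/2}\cos(2^jx)$, which belongs to $\cC^{1/2}$. Let $e_1$ be the first unit vector. For small $y>0$, Parseval's identity gives
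\[
\int_0^{2\pi}\E\big|X_1^{(x+y)e_1}-X_1^{xe_1}\big|^2\dd x\ge c\sum_{j\ge0}2^{-j}|e^{\mathrm i2^jy}-1|^2\,\E|\hat\mu(2^j)|^2\ge cy^2\log\frac1y .
\]
This contradicts \eqref{lip}.

\emph{Case 3: $H<2$, $d=1$ and $\alpha=\frac12$.} We use random phases, an idea suggested by the random fields of \cite{HR}. The event $\Omega_0=\{\sup_{[0,1]}|V|\le\frac12\}$ has positive probability, since $V$ is a continuous centered Gaussian process. For a drift $b$ with bounded first and second spatial derivatives, the derivative of $X_1^x$ at $x=0$ is
\[
\mathcal J(b)=\exp\int_0^1\partial_xb_r(X_r)\dd r.
\]
Fix such a drift with $|b|\le\frac14$. For $\ell$ with $1/\ell\in\mathbb N$, let
\[
b^\ell_r(x)=\ell^{1/2}\cos(x/\ell+\theta_i),\qquad r\in[i\ell,(i+1)\ell),
\]
where the $\theta_i$ are independent and uniform on $[0,2\pi]$. We claim that for all small $\ell$, and all noise paths in $\Omega_0$,
\begin{equation}\label{amplify}
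\E_\theta\,\mathcal J(b+b^\ell)^2\ge\tfrac{11}{10}\,\mathcal J(b)^2 .
\end{equation}

Let $X$ be the solution with drift $b+b^\ell$, and put $\lambda_i=\int_{i\ell}^{(i+1)\ell}\partial_xb_r^\ell(X_r)\dd r$. Since $|b^\ell|\le\ell^{1/2}$, Gr\"onwall's lemma gives
\[
\mathcal J(b+b^\ell)=(1+o(1))\,\mathcal J(b)\exp\sum_i\lambda_i,
\]
uniformly in the phases and the noise. Condition on the phases $\theta_j$, $j<i$. On the $i$-th interval, replace $b_r(\cdot)$ by $b_r(X_{i\ell})$. This changes $X$ by $O(\ell^2)$, and it changes $\lambda_i$ into some $\hat\lambda_i=\lambda_i+O(\ell^{3/2})$.

The variable $e^{\hat\lambda_i}$ is the derivative of a flow map that commutes with translation by $2\pi\ell$. Averaging over $\theta_i$ is the same as averaging this derivative over a period, so $\E_{\theta_i}e^{\hat\lambda_i}=1$. Moreover,
\[
\hat\lambda_i=-\ell^{1/2}\int_0^1\sin\big(\theta_i+X_{i\ell}/\ell+a(u)\big)\dd u+O(\ell),
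\]
where $a$ does not depend on $\theta_i$ and $|a|\le\frac34$. The main term has variance $\frac\ell2|\int_0^1e^{\mathrm ia}|^2\ge\frac\ell2\cos^2\frac34\ge\frac\ell4$. Thus $\E_{\theta_i}e^{2\lambda_i}\ge1+\frac\ell4-C\ell^{3/2}$. Multiplying over the $1/\ell$ intervals proves \eqref{amplify}.

Integrate \eqref{amplify} over $\Omega_0$, and fix phases for which the resulting inequality holds. Starting from $b=0$, repeat this construction with scales $\ell_1\le\frac1{64}$ and $\ell_{j+1}\le\ell_j/4$. The resulting drifts are bounded by $\frac14$. By lacunarity, their norms $\|\cdot\|_{1/2}$ are uniformly bounded. After $j$ steps, $\E\mathcal J^2\ge(\frac{11}{10})^j\PP(\Omega_0)$. By Fatou's lemma, \eqref{lip} cannot hold for all these drifts with one constant. This completes the proof of (i).

\emph{Proof of (ii).} For the drifts of Case 2, with $x_0=x_0^n=0$, the only nonzero coordinate of $X_1-X_1^n$ is
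\[
E_n(g)=\int_0^1g(B^{(1)}_r)\dd r-\frac1n\sum_{k=0}^{n-1}g(B^{(1)}_{k/n}).
\]
For $g(x)=e^{\mathrm i\xi x}$, the Riemann sum has second moment at least $1/n$, because all the off-diagonal terms in its expansion are positive. Take $\xi=Kn$ with $K$ a large constant. Then \eqref{muhat} gives $\|E_n(g)\|_{L^2}\ge\frac12n^{-1/2}$, while $\|g\|_{\cC^\alpha}\le Cn^\alpha$. Passing to the real or the imaginary part, we see that $E_n:\cC^\alpha(\R)\to L^2(\Omega)$ has norm at least $cn^{-1/2-\alpha}$. By the uniform boundedness principle, there is $g\in\cC^\alpha(\R)$ for which $n^{1/2+\alpha}(\log n)\|E_n(g)\|_{L^2}$ is unbounded.
\end{proof}

\appendix
\section{Auxiliary proofs}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:phase}]
(i) Rescale $z$ and $\Phi$ by $L$, and time by $u$. The new drift is $(u/L)\beta(L\,\cdot)$. By \eqref{LP}, its derivatives of order $j\ge1$ are bounded by $C_juL^{\alpha-1}\le C_jC_0$. Differentiate the equation in $z$, and apply Gr\"onwall's lemma and induction on $j$. This bounds every derivative of order $j\ge1$ of the rescaled flow, uniformly in $g$. In the original variables, $|\nabla_z^j\Phi_t|\le C_jL^{1-j}$. The chain rule and \eqref{LP} give the claim.

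(ii) By scaling we may take $\varrho=1$. The image of $a\dd z$ under $\Psi$ has the density $\tilde a=(a\,|\det\nabla\Psi|^{-1})\circ\Psi^{-1}$. The derivatives of $\Psi^{-1}$ of positive order are bounded, so $\|\nabla^j\tilde a\|_{L^1}\le C_j'$ for all $j\ge0$. Let $\mathcal L$ be the Laplacian in the last $d$ variables. Because of the support condition, $F=\mu^{-2N}\mathcal L^N\tilde F$ with $|\tilde F|\le C_N$. Integrating by parts in $\int F\tilde a$ finishes the proof.
\end{proof}

\begin{proof}[Proof of path-by-path uniqueness]
We follow the strategy of Davie \cite{Dav} and Shaposhnikov \cite{Sha}. Let $X^{s,x}$ be the solution with drift $b\mathbf 1_{[s,1]}$ and initial value $x$. Then $\varphi^{s,x}=X^{s,x}-B$ satisfies
\[
\varphi^{s,x}_t=x+\int_s^tb_r(\varphi_r^{s,x}+B_r)\dd r,\qquad t\ge s.
\]
Put $t_k=k/n$. Let $\mathbb L_n$ be the set of points of $x_0+n^{-2}\mathbb Z^d$ within distance $\|b\|_\infty+d$ of $x_0$. For $k<n$ and $x,x'\in\mathbb L_n$, apply Proposition~\ref{prop:stab} to $X^{t_k,x}$ and $X^{t_{k+1},x'}$, with $s=t_{k+1}$ and $\ell_*\le n^{-2}$. There are only polynomially many triples $(k,x,x')$, and $\Theta$ has all moments. By the Borel--Cantelli lemma, almost surely, for all large $n$ and all these triples,
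\begin{equation}\label{BC}
\sup_{t\in[t_{k+1},1]}\big|\varphi_t^{t_k,x}-\varphi_t^{t_{k+1},x'}\big|\le n^{\alpha/2}\big(|\varphi^{t_k,x}_{t_{k+1}}-x'|+n^{-2}\big).
\end{equation}

Fix such an $\omega$, and let $\varphi+B(\omega)$ be any continuous function satisfying \eqref{SDE}. Let $x_k\in\mathbb L_n$ be a point nearest to $\varphi_{t_k}$; for $k=0$ this is the initial value. Since $b$ is bounded, $|\varphi^{t_k,x_k}-\varphi|\le C/n$ on $[t_k,t_{k+1}]$. The H\"older continuity of $b$ then gives
\[
|\varphi^{t_k,x_k}_{t_{k+1}}-x_{k+1}|\le Cn^{-1-\alpha}.
\]
Summing \eqref{BC} over $k<j$, we obtain $|\varphi^{0,x_0}_{t_j}-x_j|\le Cn^{-\alpha/2}$ for every $j\le n$. Letting $n\to\infty$ shows that $\varphi=\varphi^{0,x_0}$.
\end{proof}

\end{document}
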